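\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}_{L^2}}
\newcommand{\bX}{\bar{\mathcal{X}}}
\newcommand{\intx}{\int_0^1}
\newcommand{\supt}{\sup_{0\le t\le T}}
\newcommand{\point}[1]{\medskip\noindent$\diamond$ \emph{#1.}}

\begin{document}

\title[A Short Proof of the Vanishing Mach Number Limit]
{A Short Proof of the Vanishing Mach Number Limit\\ for Stochastic Compressible Flows}
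\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35R60, 76N06, 37L40, 35B25}
\keywords{Compressible Navier-Stokes equations, random forcing, acoustic approximation, invariant measures}

\begin{abstract}
Chen, Coti Zelati, and Yeung showed that, at small Mach number $\eps$, the fluctuations of a
randomly forced one-dimensional viscous gas follow a linear stochastic acoustic system.
This holds for solutions when $\gamma\ge1$, and for invariant measures when $\gamma=1$.
We give a short proof of both theorems. The nonlinear terms are treated as a source that is
controlled by the energy and its dissipation, so that no Gronwall argument is needed.
The resulting estimates hold for every $\eps\in(0,1]$, and both convergence rates are squared.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A viscous barotropic gas in the interval $(0,1)$, driven by a random body force, is modeled by
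\begin{equation}\tag{NS}\label{NS}
\begin{cases}
\dd\rho+(\rho u)_x\dd t=0,\\[1mm]
\dd(\rho u)+(\rho u^2+P)_x\dd t=u_{xx}\dd t+\eps^\beta\rho\,\sigma\dd W_t,
\end{cases}
\qquad P=\eps^{-2}\rho^\gamma .
\end{equation}
The density $\rho>0$ has total mass one, and the velocity $u$ vanishes at $x=0,1$.
The parameters are the Mach number $\eps\in(0,1]$, the adiabatic exponent $\gamma\ge1$,
and the exponent $\beta>0$ that sets the size of the noise.
The \emph{fluctuations} $(\bar\rho_\eps,\bar u_\eps)$ about the rest state are defined by
\begin{equation}\label{fluct}
\rho=1+\eps^2\bar\rho_\eps,\qquad u=\eps\bar u_\eps ,
\end{equation}
and the \emph{fluctuation system} is \eqref{NS} written in these unknowns.
Our aim is to compare it with its linearization, the \emph{acoustic system}
\begin{equation}\tag{AS}\label{AS}
\begin{cases}
\dd r_\eps+\eps^{-1}(v_\eps)_x\dd t=0,\\[1mm]
\dd v_\eps+\gamma\eps^{-1}(r_\eps)_x\dd t=(v_\eps)_{xx}\dd t+\eps^{\beta-1}\sigma\dd W_t,
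\end{cases}
\end{equation}
in which $r_\eps$ has mean zero and $v_\eps$ vanishes at $x=0,1$.

\subsection{Stochastic compressible flows}
System \eqref{NS} can be solved globally, path by path; see \cite{TF,CGT}.
The key {\it a priori} bound comes from an energy that contains the density gradient.
It goes back to Kanel' \cite{Kanel}, and is a form of the Bresch-Desjardins entropy \cite{BD};
see also \cite{HZ,MV}. For $\gamma=1$, Coti Zelati, Glatt-Holtz, and Trivisa \cite{CGT} used this
energy to construct an invariant measure. Invariant measures for capillary fluids were recently
obtained in \cite{DPS}.

\subsection{The low Mach number regime}
The incompressible limit was justified by Klainerman-Majda \cite{KM} for smooth solutions,
by Lions-Masmoudi \cite{LM} for weak solutions, and by Breit-Feireisl-Hofmanov\'a \cite{BFH}
under random forcing. For \eqref{NS} the limit is the rest state, and the question is how the
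fluctuations behave. Chen, Coti Zelati, and Yeung \cite{CCY} proved that they are approximated by
\eqref{AS} when $\beta>\frac12$. Theirs is the closest work to ours, and the only earlier proof of
this approximation that we know. We reprove both of their main theorems without quoting any of
their estimates.

\subsection{Main results}
The setting is that of \cite{CCY}. We write $\|\cdot\|$ for the $L^2(0,1)$ norm of a function or of
a pair of functions. The noise is $\sigma\dd W_t=\sum_{k\ge1}\sigma_k\dd W^k_t$, where the $W^k$ are
independent Wiener processes for a filtration $(\mathcal F_t)$ with the usual conditions,
$\sigma_k\in H^2\cap H^1_0$, and $\sum_k\|(\sigma_k)_{xx}\|^2<\infty$.
The acoustic and fluctuation systems have the respective phase spaces
\[
\bX=\Big\{(r,v)\in H^1\times H^1_0:\ \intx r\dd x=0\Big\},\qquad
\bX_\eps=\big\{(r,v)\in\bX:\ 1+\eps^2r>0\big\}.
\]

As in \cite{CCY}, we take well-posedness as known (see \cite{TF} and \cite[Theorem 2.1]{CGT}).
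That is, $\mathcal F_0$-measurable data in $\bX_\eps$ determine a unique adapted solution of
\eqref{NS}, which is a Markov process and satisfies, almost surely for every $T>0$,
\begin{equation}\label{class}
0<\rho\in C([0,T]\times[0,1])\cap L^\infty(0,T;H^1),\qquad
u\in C([0,T];H^1_0)\cap L^2(0,T;H^2).
\end{equation}
Likewise, data in $\bX$ determine a unique solution of \eqref{AS} in $C([0,T];\bX)$ with
$v_\eps\in L^2(0,T;H^2)$.

The energy mentioned above is
\begin{equation}\label{energy}
\cE(\rho,u)=\intx\Big(\frac12\rho u^2+H(\rho)+\frac12\frac{\rho_xu}{\rho}
+\frac14\frac{\rho_x^2}{\rho^3}\Big)\dd x,
\end{equation}
where $H\ge0$ is determined by $H''(\rho)=\gamma\eps^{-2}\rho^{\gamma-2}$ and
$H(1)=H'(1)=0$.\footnote{For $\gamma>1$, this is
$H=\eps^{-2}(\rho^\gamma-1-\gamma(\rho-1))/(\gamma-1)$. The term $-1$ is missing from the formula
printed in \cite{CCY}; without it, no data would satisfy \eqref{hyp} for small $\eps$.}
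We measure the distance between two solutions driven by the same noise by
\[
\Delta_\eps(t)=\gamma\|\bar\rho_\eps(t)-r_\eps(t)\|^2+\|\bar u_\eps(t)-v_\eps(t)\|^2 .
\]

\begin{theorem}\label{thm1}
Let $\gamma\ge1$ and $\alpha,\beta,T>0$. Consider $\mathcal F_0$-measurable initial data
$(\bar\rho_{0,\eps},\bar u_{0,\eps})\in\bX_\eps$ and $(r_{0,\eps},v_{0,\eps})\in\bX$.
Suppose that, for some $C_0,\lambda>0$,
\begin{equation}\label{hyp}
\ex\big[\cE(1+\eps^2\bar\rho_{0,\eps},\eps\bar u_{0,\eps})^p\big]\le C_0\,p!\,\lambda^p\eps^{\alpha p}
\qquad\text{for all integers $p\ge1$ and all $\eps\in(0,1]$}.
\end{equation}
Then, for every $\eps\in(0,1]$,
\begin{equation}\label{main1}
\ex\Big[\supt\Delta_\eps(t)\Big]\le2\,\ex[\Delta_\eps(0)]+C\big(\eps^{2\alpha-2}+\eps^{4\beta-2}\big),
\end{equation}
where $C$ depends only on $\gamma,T,C_0,\lambda$, and $\sigma$.
\end{theorem}

For the second result, we regard measures on $\bX_\eps$ and $\bX$ as Borel measures on
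$L^2\times L^2$. The Wasserstein distance $\cW(\mu_1,\mu_2)$ is the infimum of $\ex\|Z_1-Z_2\|$ over
all pairs of random variables with laws $\mu_1$ and $\mu_2$. It is a metric on the probability
measures with finite first moment \cite[Chapter 6]{Villani}.
When $\gamma=1$, the fluctuation system has at least one invariant probability measure
\cite[Theorem 1.1]{CGT}, and \eqref{AS} has exactly one, denoted by $\omega_\eps$
(see Proposition \ref{prop:acoustic}).

\begin{theorem}\label{thm2}
Let $\gamma=1$, $\beta>0$, and $\eps\in(0,1]$. Every invariant probability measure $\bar\mu_\eps$ of
the fluctuation system on $\bX_\eps$ satisfies
\[
\cW(\bar\mu_\eps,\omega_\eps)\le C\eps^{2\beta-1},
\]
where $C$ depends only on $\sigma$.
\end{theorem}

\begin{remark}
The range treated in \cite{CCY} is $\alpha>1$ and $\beta>\frac12$. In that range, the statements
above contain both main theorems of that paper.
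\begin{enumerate}
\item[(i)] Theorem 1.1 of \cite{CCY} bounds the left-hand side of \eqref{main1}, for small $\eps$,
by a multiple of
\[
\Big(\ex\big[\gamma\|\bar\rho_{0,\eps}-r_{0,\eps}\|^4+\|\bar u_{0,\eps}-v_{0,\eps}\|^4\big]\Big)^{1/2}
+\eps^{\alpha-1}+\eps^{2\beta-1}.
\]
By the Cauchy-Schwarz inequality, $\ex[\Delta_\eps(0)]$ is at most $\sqrt{\gamma+1}$ times the first
term. The other two terms are at most $1$, and appear squared in \eqref{main1}.
\item[(ii)] Theorem 1.2 of \cite{CCY} is the bound
$\cW(\bar\mu_\eps,\omega_\eps)\le C\eps^{\beta-1/2}$ for small $\eps$, and
$\eps^{2\beta-1}\le\eps^{\beta-1/2}$. The exponent $2\beta-1$ is also printed at the end of the proof
in \cite{CCY}. However, the finite-time estimate used there controls the squared distance, and so
yields only the stated exponent $\beta-\frac12$.
\end{enumerate}
\end{remark}

\subsection{Techniques and key points of the proof}
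We keep the outline of \cite{CCY}: an energy bound, an $L^2$ estimate for the difference of
solutions, and a passage to invariant measures by contraction. The last step follows
\cite{HM,FFGR}. The simplifications are as follows.

\point{The nonlinearity as a source}
In \cite{CCY}, the difference is estimated by Gronwall's inequality with a random coefficient, and
the resulting terms require separate moment bounds for the density and for the fluctuations.
Instead, we observe that the transport and pressure remainders are bounded in $L^2$ by the
dissipation rate, much as in the small-data theory of Matsumura-Nishida \cite{MN}.
One integration in time then bounds the error, path by path, by a function of a single random
variable $Y$, the largest value of the energy plus the accumulated dissipation.

\point{One martingale inequality for $Y$}
The quadratic variation in the energy balance is controlled by the energy, as noted in \cite{CCY}.
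We combine this with the exponential martingale inequality, used for $\gamma=1$ in \cite{CGT}, and
absorb the quadratic variation into $Y$. This replaces the estimation of all polynomial moments
with sharp Burkholder-Davis-Gundy constants.

\point{Contraction in $L^2$ itself}
A $2\times2$ computation, with a cross term of the type used in \cite{MN,SK}, shows that \eqref{AS}
contracts in $L^2$ uniformly in $\eps$. This removes the weighted $H^1$ metric of \cite{CCY}, together
with the polynomial and exponential moment estimates for \eqref{AS} and $\omega_\eps$.

\point{One Lyapunov function}
The stationary energy is estimated by the standard exponential Lyapunov argument (see, for instance,
\cite{KS}), in place of a recursion over its moments.

\subsection{Organization of the paper}
Section \ref{sec:energy} derives the energy balance and the bound on $Y$, and
Section \ref{sec:acoustic} treats the acoustic system. Theorem \ref{thm1} is proved in
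Section \ref{sec:finite}, using only Section \ref{sec:energy}. Theorem \ref{thm2} is proved in
Section \ref{sec:inv}. Constants $C$ may change from line to line, but never depend on $\eps$.
We often use that $\|f\|_{L^\infty}\le\|f_x\|_{L^1}\le\|f_x\|$ if $f\in H^1$ vanishes somewhere in
$[0,1]$. Since $\rho$ is continuous with mean one, this applies to $\rho-1$, $\rho^{-1}-1$, and
$\log\rho$, as well as to $u$.

\section{Energy Estimates for the Navier-Stokes Equations}\label{sec:energy}

\subsection{The energy and its balance law}
Set $\theta=\rho_x/\rho^2$ and $w=u+\theta/2$. Completing the square in \eqref{energy} gives
\begin{equation}\label{square}
\cE=\intx\Big(\frac12\rho w^2+\frac18\rho\theta^2+H(\rho)\Big)\dd x .
\end{equation}
Since $(\log\rho)_x=\rho\theta$ and $\rho\dd x$ is a probability measure, it follows that
\begin{equation}\label{density}
\|\log\rho\|_{L^\infty}\le\intx\rho|\theta|\dd x\le\sqrt{8\cE},
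\qquad
\|w\|^2+\|\theta\|^2\le8\cE\,\e^{\sqrt{8\cE}} .
\end{equation}
We denote the dissipation rate and the strength of the noise by
\[
\cD=\frac12\|u_x\|^2+\frac{\gamma}{2\eps^2}\intx\rho^{\gamma-3}\rho_x^2\dd x,
\qquad
\nu=\eps^{2\beta}\Big(1+\sum_k\|\sigma_k\|_{L^\infty}^2\Big).
\]
The next identity is known \cite{CGT,CCY}. We derive it along particle paths, which requires no
more regularity than \eqref{class}.

\begin{proposition}\label{prop:balance}
Every solution of \eqref{NS} satisfies
\begin{equation}\label{balance}
\dd\cE+\cD\dd t=R\dd t+\dd M,
\end{equation}
where $0\le R\le\nu/2$, and $M$ is a continuous local martingale with $M_0=0$ and
\begin{equation}\label{bracket}
\dd\langle M\rangle\le\nu\|\rho w\|_{L^1}^2\dd t\le2\nu\,\cE\dd t .
\end{equation}
\end{proposition}

\begin{proof}
Let $X_t$ be the flow of $u$, and write $f^X(t,y)=f(t,X_t(y))$.
By \eqref{class}, the map $(t,y)\mapsto(t,X_t(y))$ is bi-Lipschitz on $[0,T]\times[0,1]$.
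The continuity equation gives
\[
\rho^X\partial_yX_t=\rho_0,\qquad \log\rho^X=\log\rho_0-\int_0^t(u_x)^X\dd s,
\qquad\text{where }\rho_0=\rho(0,\cdot).
\]
By the first identity, $\partial_y(f^X)=\rho_0\,(f_x/\rho)^X$. Differentiating the second in $y$, we get
\[
\dd\theta^X=-\Big(\frac{u_{xx}}\rho\Big)^X\dd t .
\]
The momentum equation becomes
\[
\dd u^X=\Big(\frac{u_{xx}-P_x}\rho\Big)^X\dd t+\eps^\beta\sigma^X\dd W_t ,
\]
by the chain rule for $u-\eps^\beta\sum_k\sigma_kW^k\in H^1((0,T)\times(0,1))$ and the product rule
for $\sigma_k(X_t)W_t^k$.

Now $\intx\rho f^2\dd x=\|\sqrt{\rho_0}f^X\|^2$, so It\^o's formula for the squared $L^2$ norm yields
\begin{align*}
\dd\intx\frac12\rho w^2\dd x&=\intx w\Big(\frac12u_{xx}-P_x\Big)\dd x\dd t+R\dd t+\dd M,\\
\dd\intx\frac18\rho\theta^2\dd x&=-\frac14\intx\theta u_{xx}\dd x\dd t,
\end{align*}
where
\[
R=\frac{\eps^{2\beta}}2\sum_k\intx\rho\sigma_k^2\dd x,\qquad
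\dd M=\eps^\beta\sum_k\Big(\intx\rho w\sigma_k\dd x\Big)\dd W^k_t .
\]
Moreover,
$\frac{\mathrm d}{\mathrm dt}\intx H(\rho)\dd x=\intx H''(\rho)\rho_x\,\rho u\dd x=\intx uP_x\dd x$.
Apart from $R$, the three drifts add up to $\frac12\intx(uu_{xx}-\theta P_x)\dd x=-\cD$, which proves
\eqref{balance}. The bounds on $R$ and $\langle M\rangle$ follow from $\intx\rho\dd x=1$ and
$\|\rho w\|_{L^1}^2\le\intx\rho w^2\dd x\le2\cE$.
\end{proof}

\subsection{A tail estimate}
For a fixed $T>0$, define the almost surely finite random variable
\[
Y=\supt\Big(\cE(t)+\int_0^t\cD\dd s\Big).
\]

\begin{proposition}\label{prop:tail}
There is a random variable $\xi\ge0$, with $\mathbb P[\xi>s]\le\e^{-s}$ for all $s\ge0$, such that
\[
Y\le2\cE(0)+\nu T(1+4\xi)\qquad\text{almost surely}.
\]
\end{proposition}

\begin{proof}
Let $N=M/(2\nu T)$ and $\xi=\sup_{t\ge0}\big(N_t-\frac12\langle N\rangle_t\big)$.
The tail bound is the maximal inequality for the positive supermartingale
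$\exp(N-\frac12\langle N\rangle)$, which starts at $1$.
By \eqref{bracket}, $\langle M\rangle_T\le2\nu TY$. Hence, for $t\le T$,
\[
M_t\le2\nu T\xi+\frac{\langle M\rangle_t}{4\nu T}\le2\nu T\xi+\frac Y2 .
\]
Then \eqref{balance} gives $Y\le\cE(0)+\frac12\nu T+2\nu T\xi+\frac12Y$, as claimed.
\end{proof}

\section{Contraction of the Acoustic System}\label{sec:acoustic}

Let $\cQ_t^*\mu$ be the law at time $t$ of the solution of \eqref{AS} with initial law $\mu$.

\begin{proposition}\label{prop:acoustic}
Let $\gamma=1$ and $\eps\in(0,1]$. For all probability measures $\mu_1,\mu_2$ on $\bX$,
\begin{equation}\label{contract}
\cW(\cQ_3^*\mu_1,\cQ_3^*\mu_2)\le\frac12\cW(\mu_1,\mu_2).
\end{equation}
Moreover, \eqref{AS} has a unique invariant probability measure $\omega_\eps$ on $\bX$, and it is
Gaussian.
\end{proposition}

\begin{proof}
Let $S(t)$ be the solution operator of \eqref{AS} without noise. Expand
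$r_\eps=\sum r_n\cos(n\pi x)$ and $v_\eps=\sum v_n\sin(n\pi x)$, with $n\ge1$.
Writing $\kappa=n\pi$, we have
\[
\dot r_n=-\frac\kappa\eps v_n,\qquad \dot v_n=\frac\kappa\eps r_n-\kappa^2v_n .
\]
Since $\eps/\kappa\le\frac13$, the quantity $L=r_n^2+v_n^2-\frac{2\eps}\kappa r_nv_n$ lies between
$\frac23(r_n^2+v_n^2)$ and $\frac43(r_n^2+v_n^2)$. Also,
\[
\dot L=-2r_n^2-2(\kappa^2-1)v_n^2+2\eps\kappa r_nv_n\le-r_n^2-(\kappa^2-2)v_n^2\le-\frac34L .
\]
Thus $(r_n^2+v_n^2)(t)\le2\e^{-3t/4}(r_n^2+v_n^2)(0)$. Summing over $n$ with weights $1$ or
$1+\kappa^2$ shows that $S(t)$ has norm at most $\sqrt2\,\e^{-3t/8}$ on $\bX$, for both the $L^2$ norm
and the $H^1$ norm. The difference of two solutions with the same noise evolves by $S(t)$, and
$\sqrt2\,\e^{-9/8}<\frac12$. Applying this to any coupling of $\mu_1$ and $\mu_2$ proves
\eqref{contract}.

By Duhamel's formula and time reversal, the solution at time $t$ starting from $Z\in\bX$ has the law of
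\[
S(t)Z+\eps^{\beta-1}\sum_k\int_0^tS(s)(0,\sigma_k)\dd W^k_s .
\]
As $t\to\infty$, this converges in mean square, for the $H^1$ norm, to a Gaussian variable that does
not depend on $Z$. Solutions depend continuously on $Z$, so the law of this limit is invariant, and
it is the only invariant probability measure.
\end{proof}

\section{Finite-Time Convergence: Proof of Theorem \ref{thm1}}\label{sec:finite}

The core of the proof is the following pathwise estimate, which needs no smallness assumption.

\begin{proposition}\label{prop:path}
There is a constant $C$, depending only on $\gamma$, such that almost surely
\begin{equation}\label{path}
\supt\Delta_\eps(t)\le2\Delta_\eps(0)+C\eps^{-2}\,Y^2\e^{C\sqrt Y}.
\end{equation}
\end{proposition}

\begin{proof}
We write $K$ for any factor of the form $C\e^{C\sqrt Y}$ with $C=C(\gamma)$. By \eqref{density},
each fixed positive or negative power of $\rho$ is at most $K$ on $[0,T]\times[0,1]$, and
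$\|\theta\|^2\le KY$. Set
\[
c=\frac{\sqrt\gamma}\eps,\qquad a=c(\rho-1),\qquad q=a-\eps\sqrt\gamma\,r_\eps,\qquad z=u-\eps v_\eps .
\]
Then $\|(q,z)\|^2=\eps^2\Delta_\eps$. Since $2\cD=\|u_x\|^2+\intx\rho^{\gamma-3}a_x^2\dd x$, we also have
\[
\|a_x\|^2+\|u_x\|^2\le K\cD .
\]
In the unknowns $(a,u)$, system \eqref{NS} reads
\[
a_t+cu_x=f,\qquad \dd u+(ca_x-u_{xx})\dd t=(g+h)\dd t+\eps^\beta\sigma\dd W_t,
\]
where
\[
f=-(au)_x,\qquad g=-uu_x+c(1-\rho^{\gamma-2})a_x,\qquad h=(\rho^{-1}-1)u_{xx}.
\]
The pair $(\eps\sqrt\gamma\,r_\eps,\eps v_\eps)$ solves the same system with $f=g=h=0$.
The noise therefore cancels in the difference:
\[
q_t+cz_x=f,\qquad z_t+cq_x-z_{xx}=g+h .
\]
By \eqref{class}, every term here is in $L^2((0,T)\times(0,1))$. We test with $(q,z)$.
The terms $cz_x$ and $cq_x$ cancel because $z$ vanishes at $x=0,1$, leaving
\begin{equation}\label{diff}
\frac12\frac{\mathrm d}{\mathrm dt}\|(q,z)\|^2+\|z_x\|^2=\intx(fq+gz+hz)\dd x .
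\end{equation}

The mean value theorem gives $c|1-\rho^{\gamma-2}|\le K|a|$, so
\[
\|f\|+\|g\|\le2\|a_x\|\|u_x\|+\|u_x\|^2+K\|a_x\|^2\le K\cD .
\]
Since $(\rho^{-1}-1)_x=-\theta$, an integration by parts gives
\[
\intx hz\dd x=-\intx u_x\big((\rho^{-1}-1)z\big)_x\dd x
\le2\|u_x\|\|\theta\|\|z_x\|\le\|z_x\|^2+KY\cD .
\]
Let $m=\supt\|(q,z)\|<\infty$. By \eqref{diff} and these two bounds,
$\frac{\mathrm d}{\mathrm dt}\|(q,z)\|^2\le K(m+Y)\cD$.
Integrating in time and using $\int_0^T\cD\dd t\le Y$, we obtain
\[
m^2\le\eps^2\Delta_\eps(0)+KY(m+Y)\le\eps^2\Delta_\eps(0)+\frac12m^2+KY^2,
\]
which is \eqref{path}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Expanding the exponential and using \eqref{hyp}, we have
$\ex\big[\e^{\cE(0)/(4\lambda\eps^\alpha)}\big]\le1+C_0$.
The variable $\xi$ of Proposition \ref{prop:tail} satisfies $\ex[\e^{\xi/2}]\le2$.
With $\delta=\lambda\eps^\alpha+\nu T$, that proposition and the Cauchy-Schwarz inequality give
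\[
\ex\big[\e^{Y/(16\delta)}\big]
\le\e^{1/16}\,\ex\big[\e^{\cE(0)/(8\lambda\eps^\alpha)}\e^{\xi/4}\big]\le C .
\]
Since $\delta$ is bounded uniformly in $\eps\in(0,1]$, we have
$y^2\e^{C\sqrt{\delta y}}\le C'\e^{y/16}$ for all $y\ge0$. Taking $y=Y/\delta$,
\[
\ex\big[Y^2\e^{C\sqrt Y}\big]\le C\delta^2\le C\big(\eps^{2\alpha}+\eps^{4\beta}\big).
\]
Estimate \eqref{main1} follows by taking expectations in \eqref{path}.
\end{proof}

\section{Convergence of Invariant Measures}\label{sec:inv}

From now on $\gamma=1$, so that $2\cD=\|u_x\|^2+\eps^{-2}\|(\log\rho)_x\|^2$.
Constants depend only on $\sigma$, and $\cE$ is viewed as a function on $\bX_\eps$ through
\eqref{fluct}.

\subsection{An exponential moment for the invariant measures}
We first show that stationary data satisfy the hypothesis of Theorem \ref{thm1}.

\begin{proposition}\label{prop:stat}
Let $\Phi=\e^{\cE/(4\nu)}$. Every invariant probability measure $\bar\mu_\eps$ of the fluctuation
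system satisfies $\int\Phi\dd\bar\mu_\eps\le C$.
\end{proposition}

\begin{proof}
We have $\|\rho w\|_{L^1}\le\|u_x\|+\frac12\|(\log\rho)_x\|\le2\sqrt{\cD}$, so \eqref{bracket} gives
$\dd\langle M\rangle\le4\nu\cD\dd t$. By \eqref{balance} and It\^o's formula, the drift of $\Phi$ is
at most
\[
\Phi\Big(\frac{\nu/2-\cD}{4\nu}+\frac{4\nu\cD}{32\nu^2}\Big)=\frac\Phi8\Big(1-\frac\cD\nu\Big).
\]
If $\cD\ge2\nu$, this is at most $-\Phi/8$.
If $\cD<2\nu$, then $\|\log\rho\|_{L^\infty}\le\sqrt{2\cD}\le C$. In that case
$H(\rho)\le C\eps^{-2}(\log\rho)^2$ and $|\theta|\le C|(\log\rho)_x|$, so \eqref{square} gives
$\cE\le C\cD\le C\nu$, and hence $\Phi\le C$. In both cases, the drift is at most $C-\Phi/8$.

Apply this to $\e^{t/8}\Phi$, for the solution $Z_t$ starting from a point $Z\in\bX_\eps$.
Localization and Fatou's lemma give $\ex[\Phi(Z_t)]\le\e^{-t/8}\Phi(Z)+C$.
By invariance, for every $n\ge1$,
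\[
\int\min\{\Phi,n\}\dd\bar\mu_\eps
=\int\ex\big[\min\{\Phi(Z_t),n\}\big]\dd\bar\mu_\eps(Z)
\le\int\min\{\e^{-t/8}\Phi+C,n\}\dd\bar\mu_\eps .
\]
We conclude by letting $t\to\infty$ (dominated convergence) and then $n\to\infty$ (monotone
convergence).
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
Start the fluctuation system and \eqref{AS} from the same $\mathcal F_0$-measurable datum with law
$\bar\mu_\eps$, enlarging the probability space if necessary. Proposition \ref{prop:stat} gives
$\ex[\cE(0)^p]\le C\,p!\,(4\nu)^p$, which is \eqref{hyp} with $\alpha=2\beta$.
At time $3$, the two solutions have laws $\bar\mu_\eps$ and $\cQ_3^*\bar\mu_\eps$.
Since $\Delta_\eps(0)=0$, Theorem \ref{thm1} yields
\[
\cW(\bar\mu_\eps,\cQ_3^*\bar\mu_\eps)\le\big(\ex[\Delta_\eps(3)]\big)^{1/2}\le C\eps^{2\beta-1}.
\]
By the invariance of $\omega_\eps$ and \eqref{contract},
\[
\cW(\bar\mu_\eps,\omega_\eps)
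\le\cW(\bar\mu_\eps,\cQ_3^*\bar\mu_\eps)+\cW(\cQ_3^*\bar\mu_\eps,\cQ_3^*\omega_\eps)
\le C\eps^{2\beta-1}+\frac12\cW(\bar\mu_\eps,\omega_\eps).
\]
Both measures have a finite first moment in $L^2\times L^2$: $\omega_\eps$ because it is Gaussian,
and $\bar\mu_\eps$ by \eqref{density} and Proposition \ref{prop:stat}. The last term is therefore
finite and can be absorbed into the left-hand side. \qed

\begin{thebibliography}{99}

\bibitem{BFH} D. Breit, E. Feireisl, and M. Hofmanov\'a,
\emph{Incompressible limit for compressible fluids with stochastic forcing},
Arch. Ration. Mech. Anal. \textbf{222} (2016), 895--926.

\bibitem{BD} D. Bresch and B. Desjardins,
\emph{Existence of global weak solutions for a 2D viscous shallow water equations and convergence to
the quasi-geostrophic model}, Comm. Math. Phys. \textbf{238} (2003), 211--223.

\bibitem{CCY} G.-Q. G. Chen, M. Coti Zelati, and C. C. Yeung,
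\emph{Vanishing Mach number limit of stochastic compressible flows}, arXiv:2311.14660 (2023).

\bibitem{CGT} M. Coti Zelati, N. Glatt-Holtz, and K. Trivisa,
\emph{Invariant measures for the stochastic one-dimensional compressible Navier-Stokes equations},
Appl. Math. Optim. \textbf{83} (2021), 1487--1522; arXiv:1802.04000.

\bibitem{DPS} D. Donatelli, L. Pescatore, and S. Spirito,
\emph{Invariant measures for the one-dimensional stochastic Navier-Stokes-Korteweg equations},
arXiv:2606.07423 (2026).

\bibitem{FFGR} J. F\"oldes, S. Friedlander, N. Glatt-Holtz, and G. Richards,
\emph{Asymptotic analysis for randomly forced MHD},
SIAM J. Math. Anal. \textbf{49} (2017), 4440--4469.

\bibitem{HM} M. Hairer and J. C. Mattingly,
\emph{Spectral gaps in Wasserstein distances and the 2D stochastic Navier-Stokes equations},
Ann. Probab. \textbf{36} (2008), 2050--2091.

\bibitem{HZ} D. Hoff and M. Ziane,
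\emph{The global attractor and finite determining nodes for the Navier-Stokes equations of
compressible flow with singular initial data}, Indiana Univ. Math. J. \textbf{49} (2000), 843--889.

\bibitem{Kanel} Ya. I. Kanel',
\emph{A model system of equations for the one-dimensional motion of a gas},
Differ. Uravn. \textbf{4} (1968), 721--734.

\bibitem{KM} S. Klainerman and A. Majda,
\emph{Singular limits of quasilinear hyperbolic systems with large parameters and the incompressible
limit of compressible fluids}, Comm. Pure Appl. Math. \textbf{34} (1981), 481--524.

\bibitem{KS} S. Kuksin and A. Shirikyan,
\emph{Mathematics of Two-Dimensional Turbulence}, Cambridge University Press, 2012.

\bibitem{LM} P.-L. Lions and N. Masmoudi,
\emph{Incompressible limit for a viscous compressible fluid},
J. Math. Pures Appl. \textbf{77} (1998), 585--627.

\bibitem{MN} A. Matsumura and T. Nishida,
\emph{The initial value problem for the equations of motion of viscous and heat-conductive gases},
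J. Math. Kyoto Univ. \textbf{20} (1980), 67--104.

\bibitem{MV} A. Mellet and A. Vasseur,
\emph{Existence and uniqueness of global strong solutions for one-dimensional compressible
Navier-Stokes equations}, SIAM J. Math. Anal. \textbf{39} (2008), 1344--1365.

\bibitem{SK} Y. Shizuta and S. Kawashima,
\emph{Systems of equations of hyperbolic-parabolic type with applications to the discrete Boltzmann
equation}, Hokkaido Math. J. \textbf{14} (1985), 249--275.

\bibitem{TF} E. Tornatore and H. Fujita Yashima,
\emph{One-dimensional stochastic equations for a viscous barotropic gas},
Ricerche Mat. \textbf{46} (1997), 255--283.

\bibitem{Villani} C. Villani, \emph{Optimal Transport: Old and New}, Springer, 2009.

\end{thebibliography}
\end{document}
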